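\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newcommand\F{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\Pe{P_{\mathrm e}}

\begin{document}

\title[One Kernel, One Potential]
{One Kernel, One Potential:\\A Short Proof of the Wang--Duursma Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Duursma proved that whenever $\pi+2\rho<1$, every discrete memoryless
channel admits codes of length $N\to\infty$ with error probability
$\exp(-N^\pi)$, gap to capacity $N^{-\rho}$, and complexity $O(N\log N)$.
This note gives a short, self-contained proof.
A channel at distance $\delta$ from being polarized is assigned the potential
$(\log(1/\delta))^{-1/2}$.
A suitable $\ell\times\ell$ kernel multiplies the average potential by at most
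$\ell^{-1/2+o(1)}$, and one use of Markov's inequality then yields the whole
region $\pi+2\rho<1$.
The same kernel works for all channels over a given alphabet,
so dynamic kernels are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Shannon \cite{Sha48} showed that the rate $R$ of a block code can approach the
capacity $I$ while its error probability $\Pe$ approaches $0$.
The speed of these limits in the block length $N$ has been studied in three
paradigms, each named after a theorem of probability.
The large deviations (LDP) paradigm fixes $R$, and random codes reach
$\Pe=\exp(-\Omega(N))$.
The central limit (CLT) paradigm fixes $\Pe$, and they reach $I-R=O(N^{-1/2})$.
The moderate deviations (MDP) paradigm moves both, and they reach
$\log(1/\Pe)=\Omega(N(I-R)^2)$ \cite{PV10,AW14}.

Ar{\i}kan's polar codes \cite{Ari09} brought these questions to codes of
complexity $O(N\log N)$.
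In the LDP paradigm, large kernels give $\Pe<\exp(-N^\pi)$ for any $\pi<1$
\cite{AT09,KSU10}.
In the CLT paradigm, a gap $N^{-\rho}$ was first obtained for some $\rho>0$
\cite{GX13,HAU14}.
Every $\rho<1/2$ was then obtained over binary erasure channels \cite{FHMV17}
and over binary-input symmetric channels \cite{GRY19}.
In the MDP paradigm, a region of pairs $(\pi,\rho)$ was found in \cite{MHU16},
and Wang and Duursma reached the full triangle over all channels.

\begin{thm}[the main theorem of \cite{WD19}]\label{thm:main}
Suppose given a discrete memoryless channel of Shannon capacity $I$, a prime
$\varsigma$, and $\pi,\rho>0$ with $\pi+2\rho<1$.
Then some sequence of block codes, with encoders and decoders, has
{\rm(cs)} uniform $\varsigma$-ary messages;
{\rm(cn)} block length $N\to\infty$;
{\rm(cp)} block error probability less than $\exp(-N^\pi)$;
{\rm(cr)} rate greater than $I-N^{-\rho}$; and
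{\rm(cc)} encoding and decoding complexity $O(N\log N)$ per block.
\end{thm}

For channels of positive dispersion, no pair with $\pi+2\rho>1$ is achievable
\cite[Proposition~2]{WD19}.

The proofs of Theorem~\ref{thm:main} known to me are the original and its
reworking in Wang's dissertation \cite{Wan21}.
This note keeps their coding scheme in outline and replaces the analysis.
No result of those works is assumed; the outside tools are textbook facts such
as Fano's inequality and Parseval's identity.
Three hurdles account for most of the length of the earlier proofs.

Hurdle of joining the paradigms:
The potential in \cite{WD19} is a power of $\min(H,1-H)$, where $H$ is the
conditional entropy.
It controls the rate, but by itself certifies only mild reliability.
Two further rounds of bootstrapping are needed to reach $\exp(-N^\pi)$.
The potential used here is $(\log(1/\delta))^{-1/2}$.
At $\delta=\exp(-N^\pi)$ it is still as large as $N^{-\pi/2}$, whereas its
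average will be at most $N^{-1/2+\varepsilon}$.
So the fraction of unpolarized channels is at most
$N^{-(1-\pi)/2+\varepsilon}$, and nothing is left to bootstrap.

Hurdle of dynamic kernels:
In \cite{GRY19,WD19} each synthetic channel receives its own random kernel.
Whether one kernel suffices is asked in both papers.
Over binary-input symmetric channels, Wang and Guruswami \cite{WG24} reduced
the number of kernels to about $\sqrt\ell$, and to one when $\rho<1/3$.
Here one kernel suffices throughout.
Every quantity we must bound is a sum, over a subspace, of a function that is
invariant under permuting coordinates.
One counting condition on the kernel controls all such sums.
This device is borrowed from Shulman--Feder \cite{SF99} and
Tsurumaru--Hayashi \cite{TH13}.

Hurdle of sharp local estimates:
The earlier proofs use Bhattacharyya and Fourier parameters, symmetrization,
and the exponents of Gallager and Hayashi.
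Our potential changes only by a constant factor when $\delta$ is raised to a
constant power, so crude estimates will do.
We count errors and erasures, and use one Chernoff bound.

\subsection{Organization}

Sections~\ref{sec:prelim} to~\ref{sec:param} set up the standard polar coding
scheme and bound its error probability.
Section~\ref{sec:count} reduces the theorem to a count of unpolarized channels.
Section~\ref{sec:global} chooses the kernel and derives the count from two
local lemmas, which are proved in Sections~\ref{sec:LDP} and~\ref{sec:CLT}.

\subsection{Conventions}

We write $[\ell]=\{1,\dots,\ell\}$ and $u_1^i=(u_1,\dots,u_i)$.
The logarithm $\log$ is natural.
The letters $c$ and $C$ denote positive constants that depend only on the field
size $q$ and may change from line to line.
Complexity is measured as in \cite[Section~3.2]{WD19}: an operation on real
numbers costs $O(1)$, and the design of the code is not charged.

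\section{Channel and Entropy Preliminaries}\label{sec:prelim}

Let $q\geq\varsigma$ be a power of $\varsigma$ no smaller than the input
alphabet.
As in \cite{WD19}, pad that alphabet with duplicates of one symbol and identify
it with $\F_q$.
The capacity is unchanged.
A uniform element of $\F_q$ is a string of uniform $\varsigma$-ary digits,
which takes care of (cs).

From now on a \emph{channel} $W=(X;Y)$ is any pair of finite random variables
with $X\in\F_q$; the input distribution is part of the data.
Its joint and posterior distributions are $W(x,y)$ and $W(x\mid y)$.
Put $H(W)=H(X\mid Y)$.
Entropies and rates are in base $q$, so $0\leq H(W)\leq1$.
The \emph{flattened} channel $W^\flat$ has the same input and a constant output.
We equip the channel of Theorem~\ref{thm:main} with a capacity-achieving input,
so that $I=H(W^\flat)-H(W)$.

\section{Channel Transformation}\label{sec:transform}

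A \emph{kernel} is an invertible $\ell\times\ell$ matrix $G$ over $\F_q$,
where $\ell\geq3$.
Take independent copies $(X_j;Y_j)$ of $W$ and put $U_1^\ell=X_1^\ell G$.
The \emph{children} of $W$ are
\[
W^{(i)}=(U_i;\,U_1^{i-1}Y_1^\ell),\qquad i\in[\ell].
\]

For $N=\ell^n$, define a bijection $T_n$ of $\F_q^N$ recursively, with $T_0$
the identity.
Cut $x$ into $\ell$ consecutive blocks and apply $T_{n-1}$ to each, obtaining
$a^1,\dots,a^\ell$.
Then $u=T_n(x)$ is given by
\begin{equation}\label{eq:T}
u_{(m-1)\ell+1}^{m\ell}=(a^1_m,\dots,a^\ell_m)\,G,\qquad m\in[N/\ell].
\end{equation}
With $N$ independent copies of $W$ and $U_1^N=T_n(X_1^N)$, put
\[
W_{n,i}=(U_i;\,U_1^{i-1}Y_1^N),\qquad\text{so that}\qquad
W^\flat_{n,i}=(U_i;\,U_1^{i-1}).
\]
Knowing $u_1^{(m-1)\ell}$ is the same as knowing the first $m-1$ entries of
every $a^j$, and the blocks are independent.
Hence, up to relabeling outputs,
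\begin{equation}\label{eq:tree}
W_{n,(m-1)\ell+i}=(W_{n-1,m})^{(i)}.
\end{equation}
The chain rule gives
\begin{equation}\label{eq:chain}
\sum_{i=1}^NH(W_{n,i})=NH(W).
\end{equation}

\subsection{Successive cancellation and its complexity}

Given $y_1^N$, Ar{\i}kan's routine works in $N$ rounds.
In round $i$ it announces $W_{n,i}(\,\cdot\mid u_1^{i-1}y_1^N)$ and is then
handed a value $u_i$.
At depth $0$ this is a table lookup.
At depth $n$ it runs $\ell$ routines of depth $n-1$, one per block.
The product of their $m$-th announcements is the posterior distribution of
$(a^1_m,\dots,a^\ell_m)$.
Summing over the $q^\ell$ possible vectors gives the announcements for the
$\ell$ rounds in \eqref{eq:T}.
After those rounds, the $\ell$ values received are multiplied by $G^{-1}$ and
handed down.
(When asked to condition on an event of probability zero, a routine announces
the uniform distribution.)

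For fixed $q$ and $\ell$, each level of the recursion costs $O(N)$, so the
total is $O(N\log N)$.
The values that reach depth $0$ form $T_n^{-1}(u)$.

\subsection{Design of the encoder and the decoder}

The scheme is that of Honda and Yamamoto \cite{HY13}, with the randomized
rounding of \cite{KU10}.
A code is specified by a set $\mathcal I\subseteq[N]$ and numbers
$\omega_1,\dots,\omega_N\in(0,1)$.
Order $\F_q$ arbitrarily, and let $r_i(u_1^{i-1})$ be the $\omega_i$-quantile of
the announced distribution $W^\flat_{n,i}(\,\cdot\mid u_1^{i-1})$.

For $i=1,\dots,N$, the encoder lets $u_i$ be the next message symbol if
$i\in\mathcal I$, and $r_i(u_1^{i-1})$ otherwise.
It transmits $T_n^{-1}(u)$.
The decoder lets $\hat u_i$ be the first maximizer of
$W_{n,i}(\,\cdot\mid\hat u_1^{i-1}y_1^N)$ if $i\in\mathcal I$, and
$r_i(\hat u_1^{i-1})$ otherwise.

The rate is $|\mathcal I|/N$.
The encoder runs the routine for $W^\flat$, and the decoder runs those for $W$
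and $W^\flat$ side by side.
With $G$ fixed and $n\to\infty$, this takes care of (cn) and (cc).

\section{Channel Parameters}\label{sec:param}

Two parameters measure the distances to the two polarized extremes:
\[
\Pe(W)=1-\sum_y\max_xW(x,y),\qquad
D(W)=1-q\sum_y\min_xW(x,y).
\]
The first is the least error probability in guessing $X$ from $Y$.
For a uniform input, $1-D(W)$ is Doeblin's coefficient.
Put
\[
\delta(W)=\min(\Pe(W),D(W))\leq1-1/q.
\]

\subsection{Relations among the parameters}

Call an event, possibly on an enlarged probability space, an \emph{erasure} for
$W$ if conditionally on it $X$ is uniform and independent of $Y$.

\begin{lem}[elementary relations]\label{lem:rel}
For every channel $W$:
\begin{enumerate}
\item[(a)] the largest probability of an erasure is $1-D(W)$;
\item[(b)] $D(W)\leq q\sum_{x,y}|W(x,y)-\mu(y)|$ for every real function $\mu$;
\item[(c)] $1-D(W)\leq H(W)\leq3\sqrt{\Pe(W)}$.
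\end{enumerate}
\end{lem}

\begin{proof}
(a) An event $A$ is an erasure exactly when $P(A,X=x,Y=y)$ does not depend on
$x$. The largest possible value of this probability is $\min_xW(x,y)$.

(b) We have $D(W)\leq q\sum_y(\max_xW(x,y)-\min_xW(x,y))$.
Apply the triangle inequality.

(c) For the lower bound, condition on whether the erasure in (a) occurs.
For the upper bound, Fano's inequality gives $H\leq h_2(\Pe)+\Pe$, and the
binary entropy satisfies $h_2(p)\leq2\sqrt p$.
\end{proof}

\subsection{Control of the block error probability}

\begin{lem}[block error]\label{lem:error}
For every $\mathcal I$ there is a choice of $\omega$ such that the block error
probability, for a uniform message, is at most
\[
\sum_{i\in\mathcal I}\bigl(\Pe(W_{n,i})+D(W^\flat_{n,i})\bigr).
\]
\end{lem}

\begin{proof}
Take the $\omega_i$ independent and uniform; it suffices to bound the average
error.
The decoder's first mistake can only occur in $\mathcal I$.
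So an error forces $(u,y)$ into the set $\mathcal E$ where, for some
$i\in\mathcal I$, the symbol $u_i$ is not the first maximizer of
$W_{n,i}(\,\cdot\mid u_1^{i-1}y)$.
This set does not depend on $\omega$.
In the ideal experiment of $N$ independent copies of $W$, it has probability at
most $\sum_{i\in\mathcal I}\Pe(W_{n,i})$.

The ideal experiment draws each $u_i$ from
$W^\flat_{n,i}(\,\cdot\mid u_1^{i-1})$ and then sends $T_n^{-1}(u)$ through the
channel.
The real one does the same, except that $u_i$ is uniform for $i\in\mathcal I$.
Couple the two symbol by symbol.
If they agree before an index $i\in\mathcal I$, they can be made to agree at $i$
with probability at least $q\min_xW^\flat_{n,i}(x\mid u_1^{i-1})$.
Averaging over the ideal $u_1^{i-1}$, the first disagreement occurs at $i$ with
probability at most $D(W^\flat_{n,i})$.
Sum over $i\in\mathcal I$.
\end{proof}

\section{Counting Unpolarized Channels}\label{sec:count}

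Only (cp) and (cr) remain, and both follow from one statement.
Put $\theta=\exp(-2N^\pi)$.

\begin{cla}\label{cla:count}
There is a kernel, depending only on $q,\pi,\rho$, such that for every channel
$W$ only $o(N^{1-\rho})$ indices $i\in[N]$ have $\delta(W_{n,i})>\theta$.
\end{cla}

\subsection{Claim~\ref{cla:count} implies the main theorem}

Let $B=o(N^{1-\rho})$ bound the number of such indices for each of $W$ and
$W^\flat$.
Define
\[
\mathcal F=\{i:D(W^\flat_{n,i})\leq\theta\},\qquad
\mathcal Z=\{i:\Pe(W_{n,i})>\theta\},\qquad
\mathcal I=\mathcal F\setminus\mathcal Z.
\]
By Lemma~\ref{lem:error}, some $\omega$ gives error probability at most
$2N\theta$, which is less than $\exp(-N^\pi)$ for large $N$.
This is (cp).

All but $B$ indices outside $\mathcal F$ have $\Pe(W^\flat_{n,i})\leq\theta$,
and all but $B$ indices in $\mathcal Z$ have $D(W_{n,i})\leq\theta$.
So \eqref{eq:chain} and Lemma~\ref{lem:rel}(c) give
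\[
NH(W^\flat)\leq|\mathcal F|+B+3N\sqrt\theta,\qquad
NH(W)\geq|\mathcal Z|-B-N\theta.
\]
Subtracting,
\[
\frac{|\mathcal I|}N\geq I-\frac{2B}N-4\sqrt\theta=I-o(N^{-\rho}).
\]
This is (cr) for large $N$, in any unit of information.

\section{Global MDP Behavior from Local Behaviors}\label{sec:global}

\subsection{One kernel for all channels}

A function on $\F_q^\ell$ is \emph{symmetric} if permuting coordinates does not
change it.
Put $K=\ell^{3q}$.
Call a subspace $V\subseteq\F_q^\ell$ of codimension $m$ \emph{even} if
\begin{equation}\label{eq:even}
\sum_{0\neq v\in V}f(v)\leq Kq^{-m}\sum_{v\in\F_q^\ell}f(v)
\qquad\text{for every symmetric }f\geq0.
\end{equation}
Let $V_k$ be the span of the first $k$ columns of $G$.
Knowing the first $k$ entries of $xG$ is the same as knowing the coset
$x+V_k^\perp$.
Call $G$ \emph{even} if $V_k$ and $V_k^\perp$ are even for all $0\leq k\leq\ell$.

\begin{lem}[even kernels]\label{lem:even}
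An even kernel exists for every $\ell\geq3$.
\end{lem}

\begin{proof}
By linearity it suffices to check \eqref{eq:even} when $f$ is the indicator of
the set of rearrangements of one vector.
There are at most $(\ell+1)^{q-1}$ such sets.
Choose $G$ uniformly among invertible matrices.
Each of the $2(\ell+1)$ subspaces is uniform among those of its codimension $m$,
so it contains a given nonzero vector with probability at most $q^{-m}$.
By Markov's inequality, each instance of \eqref{eq:even} fails with probability
at most $1/K$.
The total is at most $2(\ell+1)^q/K\leq2\ell^{-q}<1$.
\end{proof}

The next two lemmas hold for every even kernel, every channel $W$, and every
$i\in[\ell]$.
Their proofs occupy Sections~\ref{sec:LDP} and~\ref{sec:CLT}.

\begin{lem}[local LDP behavior]\label{lem:LDP}
\begin{align*}
\Pe(W^{(i)})&\leq\Pe(W)^{ci/\log\ell}
  &&\text{if }\Pe(W)\leq\ell^{-2};\\
D(W^{(i)})&\leq D(W)^{c(\ell+1-i)/\log\ell}
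  &&\text{if }D(W)\leq\ell^{-2}.
\end{align*}
\end{lem}

\begin{lem}[local CLT behavior]\label{lem:CLT}
$\delta(W^{(i)})\leq C\exp\bigl(-c\,(i-\ell H(W))^2/\ell\bigr)$.
\end{lem}

\subsection{One potential for both paradigms}

Define
\[
\varphi(W)=\Bigl(\log\frac1{\delta(W)}\Bigr)^{-1/2},
\]
with $\varphi(W)=0$ if $\delta(W)=0$.
It increases with $\delta$.
Since $\delta\leq1-1/q$, we always have $\varphi\leq\sqrt q$.

\begin{lem}[contraction]\label{lem:contract}
For every even kernel and every channel $W$,
\[
\frac1\ell\sum_{i=1}^\ell\varphi(W^{(i)})\leq\lambda\,\varphi(W),
\qquad\text{where }\lambda=\frac{C(\log\ell)^{3/2}}{\sqrt\ell}.
\]
\end{lem}

\begin{proof}
Suppose $\delta(W)\leq\ell^{-2}$.
If $\delta(W)=\Pe(W)$, Lemma~\ref{lem:LDP} gives
\[
\varphi(W^{(i)})\leq C\sqrt{(\log\ell)/i}\;\varphi(W).
\]
If $\delta(W)=D(W)$, it gives the same bound with $\ell+1-i$ in place of $i$ on
the right.
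Now use $\sum_{i\leq\ell}i^{-1/2}\leq2\sqrt\ell$.

Suppose $\delta(W)>\ell^{-2}$, so that $\varphi(W)>(2\log\ell)^{-1/2}$.
Put $\Delta_i=|i-\ell H(W)|$ and $L_i=\log(1/\delta(W^{(i)}))$.
Lemma~\ref{lem:CLT} says that $\Delta_i^2/\ell\leq C(1+L_i)$.
As $L_i\geq1/q$, this implies $(1+\Delta_i)^2/\ell\leq CL_i$.
Therefore
\[
\frac1\ell\sum_{i=1}^\ell\varphi(W^{(i)})
\leq\frac C{\sqrt\ell}\sum_{i=1}^\ell\frac1{1+\Delta_i}
\leq\frac{C\log\ell}{\sqrt\ell}
\leq\frac{C(\log\ell)^{3/2}}{\sqrt\ell}\,\varphi(W).\qedhere
\]
\end{proof}

\subsection{Contraction implies Claim~\ref{cla:count}}

Since $\pi/2+\rho<1/2$, we can fix $\ell$ so large that
$\lambda<\ell^{-\pi/2-\rho}$.
Fix an even kernel of that size.
By \eqref{eq:tree}, Lemma~\ref{lem:contract}, and induction on $n$,
\[
\frac1N\sum_{i=1}^N\varphi(W_{n,i})\leq\lambda^n\sqrt q.
\]
An index with $\delta(W_{n,i})>\theta$ has $\varphi(W_{n,i})>(2N^\pi)^{-1/2}$.
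By Markov's inequality, the number of such indices is at most
\[
\sqrt{2q}\;N^{1+\pi/2}\lambda^n=o(N^{1-\rho}).
\]
This proves the claim, given the two local lemmas.

\subsection{Bibliographic remarks}

Contracting a potential is the usual way to bound the gap to capacity
\cite{HAU14,MHU16,FHMV17,GRY19}.
Treating the ends separately from the middle follows \cite{FHMV17,BGNRS18}.
Inverse square roots of the local exponents are already averaged in
\cite[Appendix~C.2]{WD19}, as a step of the bootstrapping.
What is new here, to my knowledge, is to build that power into the potential.
Conditions like \eqref{eq:even} are used for error correction in \cite{SF99}
and for privacy amplification in \cite{TH13}; I have not seen them applied to
polarization kernels.

\section{Local LDP Behavior (Proof of Lemma~\ref{lem:LDP})}\label{sec:LDP}

In this section and the next, $X$, $Y$, and $U=XG$ are vectors of length $\ell$.

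\subsection{Even subspaces have large distance}

Let an even subspace of codimension $m$ contain a vector of Hamming weight
$w\geq1$.
That vector has at most $\ell^w$ rearrangements.
Taking $f$ to be their indicator in \eqref{eq:even} gives
$1\leq Kq^{-m}\ell^w$.
Hence $2^{m+1}\leq\ell^{3q+w+1}\leq\ell^{4qw}$, and so
\begin{equation}\label{eq:dist}
w\geq c\,(m+1)/\log\ell.
\end{equation}

\subsection{Counting errors at the reliable end}

Let $\varepsilon=\Pe(W)\leq\ell^{-2}$, so that
$\ell\varepsilon\leq\sqrt\varepsilon$.
By \eqref{eq:dist}, $V_{i-1}^\perp$ has minimum distance $d\geq ci/\log\ell$.
Guess each $X_j$ from $Y_j$; the guesses are wrong independently with
probability $\varepsilon$.
The symbols $U_1^{i-1}$ reveal the coset $X+V_{i-1}^\perp$.
If fewer than $d/2$ guesses are wrong, then $X$ is the unique member of the
coset nearest to the guessed vector, and $X$ determines $U_i$.
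Hence
\[
\Pe(W^{(i)})\leq(\ell\varepsilon)^{\lceil d/2\rceil}\leq\varepsilon^{d/4}.
\]

\subsection{Counting erasures at the noisy end}

Let $\varepsilon=D(W)\leq\ell^{-2}$.
By \eqref{eq:dist}, $V_i$ has minimum distance $d\geq c(\ell+1-i)/\log\ell$.
By Lemma~\ref{lem:rel}(a), we can equip the $\ell$ copies of $W$, independently,
with erasures of probability $1-\varepsilon$.
Let $J$ be the set of positions that are not erased.
Given $J$, $Y$, and $(X_j)_{j\in J}$, the other $X_j$ are independent and
uniform.

If $|J|<d$, no nonzero vector of $V_i$ is supported on $J$.
The first $i$ columns of $G$ then stay linearly independent after the rows in
$J$ are deleted, so $U_1^i$ is conditionally uniform on $\F_q^i$.
Thus $\{|J|<d\}$ is an erasure for $W^{(i)}$, and Lemma~\ref{lem:rel}(a) gives
\[
D(W^{(i)})\leq P\{|J|\geq d\}\leq(\ell\varepsilon)^d\leq\varepsilon^{d/2}.
\]
This proves Lemma~\ref{lem:LDP}.

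\subsection{Bibliographic remarks}

That the distances of a kernel govern its behavior on reliable channels is due
to \cite{KSU10}; see also \cite{BGS18}.
The two counts above take the place of the two fundamental theorems and the
weight enumerator estimates in \cite[Section~7]{WD19}.

\section{Local CLT Behavior (Proof of Lemma~\ref{lem:CLT})}\label{sec:CLT}

Write $H=H(W)$ and $t=|i-\ell H|/3\leq\ell$.
The lemma is trivial for $t\leq\sqrt\ell$ once $C$ is large, so assume
$t>\sqrt\ell$.
Put
\[
\tau=\exp\Bigl(-\frac{(t\log q)^2}{4q\ell}\Bigr),\qquad\eta=Kq^{-t}.
\]
We will show that
\begin{align}
\Pe(W^{(i)})&\leq\tau+\eta&&\text{if }i>\ell H,\label{eq:bob}\\
D(W^{(i)})&\leq q(\tau+\sqrt\eta)&&\text{if }i<\ell H.\label{eq:eve}
\end{align}
These suffice, because
$\eta\leq t^{6q}2^{-t}\leq Ce^{-t/2}\leq Ce^{-t^2/(2\ell)}$.

\subsection{A tail bound for all output alphabets}

Let $p(x\mid y)=\prod_jW(x_j\mid y_j)$.
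We first show that
\begin{equation}\label{eq:tail}
P\{p(X\mid Y)<q^{-\ell H-t}\}\leq\tau,\qquad
P\{p(X\mid Y)>q^{-\ell H+t}\}\leq\tau.
\end{equation}
The variable $Z=-\log W(X_1\mid Y_1)$ is nonnegative, with $\E Z=H\log q$ and
$\E e^Z\leq q$.
For $|s|\leq1$, the power series gives $e^{sZ}\leq1+sZ+s^2e^Z$, so
\[
\E e^{sZ}\leq\exp(sH\log q+qs^2).
\]
Now $-\log p(X\mid Y)$ is a sum of $\ell$ independent copies of $Z$.
By Chernoff's bound, each probability in \eqref{eq:tail} is at most
$\exp(q\ell s^2-st\log q)$ for $0\leq s\leq1$.
Take $s=t\log q/(2q\ell)$.

\subsection{Decoding above the entropy}

Let $i>\ell H$, so that $i-1\geq\ell H+2t$.
The list
\[
\mathcal L(y)=\{x:p(x\mid y)\geq q^{-\ell H-t}\}
\]
has at most $q^{\ell H+t}$ members.
Given $Y$ and $U_1^{i-1}$, guess that $X$ is a member of $\mathcal L(Y)$ lying
in the known coset $X+V_{i-1}^\perp$.
This can fail in two ways.
Either $X\notin\mathcal L(Y)$, which has probability at most $\tau$ by
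\eqref{eq:tail}, or $X+v\in\mathcal L(Y)$ for some nonzero $v\in V_{i-1}^\perp$.
The function $f(v)=P\{X+v\in\mathcal L(Y)\}$ is symmetric, because the pairs
$(X_j,Y_j)$ are i.i.d.
By \eqref{eq:even}, the second failure has probability at most
\[
Kq^{-(i-1)}\sum_vf(v)=Kq^{-(i-1)}\,\E|\mathcal L(Y)|\leq\eta.
\]
This proves \eqref{eq:bob}.

\subsection{Hashing below the entropy}

Let $i<\ell H$, so that $i\leq\ell H-2t$.
Put $g_y(x)=p(x\mid y)$ if this is at most $q^{-\ell H+t}$, and $g_y(x)=0$
otherwise.
For $a\in\F_q^i$, let $h_y(a)$ be the sum of $g_y(x)$ over those $x$ with
$(xG)_1^i=a$, and let $\bar h_y$ be the mean of $h_y$ over $\F_q^i$.
By \eqref{eq:tail}, the truncation discards little mass:
\begin{equation}\label{eq:trunc}
\E\sum_a\bigl|P\{U_1^i=a\mid Y\}-h_Y(a)\bigr|\leq\tau.
\end{equation}

Fix a nontrivial additive character $\chi$ of $\F_q$ and put
$\hat g_y(v)=\sum_xg_y(x)\chi(x\cdot v)$.
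The Fourier coefficient of $h_y$ at $b\in\F_q^i$ is
$\hat g_y(b_1G_1+\dots+b_iG_i)$, where $G_j$ is the $j$-th column of $G$.
By Cauchy--Schwarz and Parseval,
\[
\Bigl(\sum_a|h_y(a)-\bar h_y|\Bigr)^2
\leq q^i\sum_a(h_y(a)-\bar h_y)^2
=\sum_{0\neq v\in V_i}|\hat g_y(v)|^2.
\]
Permuting the coordinates of $y$ and $v$ together does not change
$\hat g_y(v)$, so $f(v)=\E|\hat g_Y(v)|^2$ is symmetric.
By \eqref{eq:even} and Parseval again, the right-hand side has expectation at
most
\[
Kq^{i-\ell}\sum_vf(v)=Kq^i\,\E\sum_xg_Y(x)^2\leq Kq^{i-\ell H+t}\leq\eta.
\]
Combining this with \eqref{eq:trunc} and Jensen's inequality,
\[
\sum_{a,y}\bigl|P\{U_1^i=a,\,Y=y\}-P\{Y=y\}\,\bar h_y\bigr|\leq\tau+\sqrt\eta.
\]
The subtracted term does not depend on $a$, so Lemma~\ref{lem:rel}(b) gives
\eqref{eq:eve}.
This proves Lemma~\ref{lem:CLT}, and with it Theorem~\ref{thm:main}.

\subsection{Bibliographic remarks}

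The proof of \eqref{eq:bob} is Cover's binning argument \cite{Cov75}.
The proof of \eqref{eq:eve} is the leftover hash lemma \cite{ILL89} in the
Fourier form of \cite{DS05,TH13}.
In both, \eqref{eq:even} stands in for the random choice of a hash function.
Viewing the two sides as a decoding problem and a secrecy problem follows
\cite[Section~8]{WD19}.

\section{Conclusions}

Theorem~\ref{thm:main} follows from one contraction inequality,
Lemma~\ref{lem:contract}.
Table~\ref{tab:compare} shows what has taken the place of each part of the
original analysis.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\toprule
In \cite{WD19} & In this note\\
\midrule
A kernel for each synthetic channel & One even kernel\\
Explicit H\"older tolls (Appendix A) & Lemma~\ref{lem:rel}\\
Fundamental theorems, expurgation & Counting errors and erasures\\
Symmetrization, Chang--Sahai bound & The tail bound \eqref{eq:tail}\\
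Gallager's and Hayashi's exponents & Two uses of \eqref{eq:even}\\
Martingales, bootstrapping (Appendices B, C)
  & Lemma~\ref{lem:contract}, Markov's inequality\\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs side by side.}\label{tab:compare}
\end{table}

The constants are chosen in this order.
The prime $\varsigma$ and the input alphabet determine $q$.
Then $q,\pi,\rho$ determine $\ell$ and $G$.
Finally $n\to\infty$.
In particular the kernel is fixed and does not depend on the transition
probabilities, and the proof of Lemma~\ref{lem:even} shows that all but a
fraction $2\ell^{-q}$ of the invertible matrices will do.
This answers the question labeled (Dynamic) in \cite[Section~9]{WD19}.
As in that paper, the constant in $O(N\log N)$ is exponential in $\ell$, and no
claim is made about the time needed to design the code.

\end{document}
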